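\documentclass[a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\be}{\mathbf{e}_1}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of uniqueness and decay for the exterior Navier--Stokes problem in a half plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
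We consider the steady plane flow of a viscous incompressible fluid around a small body translating along a wall. Hillairet and Wittwer proved that there is exactly one weak solution and that it decays like the power $-3/2$ of the distance to the wall. We give a short, self-contained proof of their theorem. The decay follows from a single scalar bound on the Green function of the Oseen system in the half plane. The body enters only through a small square-integrable source term, so that the solution need not be truncated.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with the steady flow generated by a small body which travels at unit speed along the boundary of the half plane $\Omega_+=\{\bx=(x,y)\in\R^2 \mid y>0\}$. Fix $h>0$ and a bounded open set $S\subset\R^2$ which has a smooth boundary and contains the origin. The body is $S_\eps=\bx_0+\eps S$, where $\bx_0=(0,h)$. With $\be=(1,0)$, the velocity $\bu$ and the pressure $p$ satisfy, in coordinates which follow the body,
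\begin{equation}\label{NS}
\left\{
\begin{array}{rcl}
(\bu+\be)\cdot\nabla\bu-\Delta\bu+\nabla p&=&0~,\\
\nabla\cdot\bu&=&0~,
\end{array}\right.
\qquad\text{in }\Omega_+\setminus\overline{S_\eps}~,
\end{equation}
together with
\begin{equation}\label{BC}
\bu|_{\partial S_\eps}=-\be~,\qquad \bu|_{\partial\Omega_+}=0~,\qquad \lim_{|\bx|\to\infty}\bu(\bx)=0~.
\end{equation}
As in \cite{HW12}, we call (\ref{NS})--(\ref{BC}) Problem~1.

\medskip

Solutions of exterior problems with a finite Dirichlet integral are provided by the method of J.~Leray \cite{Leray}, or by its Galerkin version due to H.~Fujita \cite{Fujita}. In two dimensions this integral says little about the flow at infinity, and uniqueness and decay require other arguments. For Problem~1 they were obtained by M.~Hillairet and P.~Wittwer in two papers. In \cite{HW09} the body is replaced by a small smooth force. After a Fourier transform in $x$, the equations become a dynamical system in $y$ for the vorticity and three auxiliary unknowns, which is solved in spaces of functions obeying two-scale pointwise bounds. In \cite{HW12} a weak solution of Problem~1 is truncated near the body. Compactness and an induction on higher Sobolev norms show that the resulting force is small enough for \cite{HW09} to apply, and a weak-strong uniqueness argument concludes.

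\medskip

C.~Boeckle and P.~Wittwer \cite{BW1,BW2} built on \cite{HW09} to obtain finer asymptotics, which we do not address, and the scheme of \cite{HW12} is followed again in \cite{GWZ}. For the half plane without the drift $\be$, weak-strong uniqueness was studied by J.~Guillod and P.~Wittwer \cite{GW}, and by A.~Calderon, V.~Le and T.~Phan \cite{CLP}. The latter authors treat square-integrable sources in divergence form and need no pointwise bound on the gradient of the strong solution.

\medskip

Our purpose is to prove the main theorem of \cite{HW12} without using any result of these papers.

\begin{theorem}\label{main}
If $\eps$ is small enough, Problem~1 has exactly one weak solution $\bu$. It tends to zero at infinity, and there is a constant $C_\eps<\infty$ such that
\begin{equation}\label{decay}
|\bu(x,y)|\le \frac{C_\eps}{(1+y)^{3/2}}~,\qquad\forall\,(x,y)\in\Omega_+\setminus\overline{S_\eps}~.
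\end{equation}
\end{theorem}

In \cite{HW12} the wall is the line $y=1$, so that the variable $y$ there is our $1+y$. Weak solutions are understood in the sense of that paper; see Definition~\ref{defweak}.

\medskip

The proof has four steps. First, one energy estimate shows that weak solutions exist and that all of them are small. Second, we observe that a weak solution, extended by $-\be$ in the body, solves the equations in the whole half plane with a source in divergence form which is small in $L^2$. Third, we construct a decaying solution for such a source. This is the main simplification. We bound the Green function of the linear problem by one function of the frequency and of $|y-z|$, and a contraction argument for the velocity alone then takes the place of \cite{HW09}. Since only the $L^2$ norm of the source is involved, the truncation and the higher order estimates of \cite{HW12} are not needed. Fourth, one comparison inequality identifies the two solutions and also gives uniqueness for Problem~1.

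Several ingredients are borrowed. The Fourier transform along the wall comes from \cite{HW09}. The comparison with a forced problem, by means of Hardy's inequality and a cut-off of the stream function, comes from \cite{HW12}, where the weak-strong technique is credited to G.~P.~Galdi. Extensions of the boundary data with logarithmically small energy are classical in plane flow; see for instance \cite[Lemma~12]{KR}. The reflection and the boundary corrector of Section~\ref{seclinear} are familiar from the Stokes resolvent problem in a half space \cite{FS,DHP}. Apart from textbook analysis, the only result which we quote is the local regularity of the linear Stokes system, stated in Section~\ref{secreg}.

\subsection{Sets and function spaces}

Let $B(r)$ be the open disc of radius $r$ centered at $\bx_0$. We set
\[
Q=(-h,h)\times(0,2h)~,\qquad \Pi=\R\times(0,4h)~,
\]
and fix $\chi\in\mathcal{C}_c^\infty(B(h/2))$ with $\chi=1$ on $B(h/4)$. We always assume that $\overline{S_\eps}\subset B(h/4)$. The letter $C$ denotes constants which depend only on $h$ and $S$, unless stated otherwise.

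We write $\|\cdot\|_q$ for the norm of $L^q(\Omega_+)$, $(f,g)$ for the integral over $\Omega_+$ of the scalar product of $f$ and $g$, and $|f(y)|_q$ for the norm of $f(\cdot,y)$ in $L^q(\R)$. We use the conventions $(\nabla\bw)_{ij}=\partial_jw_i$ and $\nabla^\perp=(\partial_y,-\partial_x)$.

Let $\cD$ be the space of divergence-free fields in $\mathcal{C}_c^\infty(\Omega_+)^2$, and $D$ its completion for the norm $\|\bw\|_D=\|\nabla\bw\|_2$. By Hardy's inequality, elements of $D$ belong to $H^1$ of every strip $\R\times(0,L)$ and vanish on the wall. More precisely, using also the Sobolev embedding,
\begin{equation}\label{Hardy}
\|\bw/y\|_2+\|\bw\|_{L^2(\Pi)}+\|\bw\|_{L^4(\Pi)}\le C\|\bw\|_D~,\qquad\forall\,\bw\in D~.
\end{equation}
If $\bw\in H^1_0(\Omega_+)^2$ is divergence-free, its \emph{stream function} $\theta(x,y)=\int_0^y w_1(x,z)\,dz$ satisfies $\nabla^\perp\theta=\bw$.

\section{Weak solutions for Problem 1}

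This section is devoted to the following theorem.

\begin{theorem}\label{thmweak}
If $\eps$ is small enough, then
\begin{enumerate}
\item[(i)] Problem~1 has a weak solution,
\item[(ii)] every weak solution satisfies $\|\bu\|_D\le C|\log\eps|^{-1/2}$,
\item[(iii)] every weak solution is continuous on $\overline{\Omega_+}$ and tends to zero as $|x|\to\infty$, uniformly for bounded $y$.
\end{enumerate}
\end{theorem}

\subsection{Definition of weak solutions}

Let $\cD^\eps$ consist of the fields of $\cD$ which are constant on $S_\eps$, and let $D^\eps$ be its closure in $D$. A field $\bw\in D^\eps$ is constant on $S_\eps$, and its value $\Gamma(\bw)\in\R^2$ there depends continuously on $\bw$ by (\ref{Hardy}). We set
\[
N(\bu,\bw)=(\nabla\bu,\nabla\bw)+\big((\bu+\be)\cdot\nabla\bu,\bw\big)~.
\]

\begin{definition}\label{defweak}
A weak solution of Problem~1 is a field $\bu\in D^\eps$ with $\Gamma(\bu)=-\be$ for which there is a vector $\bS\in\R^2$ such that
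\begin{equation}\label{weak}
N(\bu,\bw)=-\bS\cdot\Gamma(\bw)\quad\forall\,\bw\in\cD^\eps~,\qquad\text{and}\qquad \|\bu\|_D^2\le\bS\cdot\be~.
\end{equation}
\end{definition}

Integration by parts gives $N(\bu,\bu)=\|\bu\|_D^2$ for $\bu\in\cD$. Moreover, by (\ref{Hardy}) and H\"older's inequality, if $\bu\in D$ and if $\bw\in\cD$ is supported in $Q$, then
\begin{equation}\label{local}
|N(\bu,\bw)|\le C_0\,(1+\|\bu\|_D)\,\|\bu\|_D\,\|\bw\|_D~,
\end{equation}
where $C_0$ depends only on $h$.

\subsection{Existence and smallness}

We first extend the boundary data. The field $\bA_0=-\nabla^\perp(y\chi)$ equals $-\be$ on $B(h/4)$ and vanishes outside $B(h/2)$. Let $m$ be the largest integer such that $S_\eps\subset B(2^{-m-1}h)$, so that $m\ge|\log\eps|/C$ for small $\eps$, and set
\[
\bA(\bx)=\frac1m\sum_{j=0}^{m-1}\bA_0\big(\bx_0+2^j(\bx-\bx_0)\big)~.
\]
Then $\bA\in\cD^\eps$ is supported in $Q$, and $\Gamma(\bA)=-\be$. The gradients of the $m$ terms live on disjoint annuli and have the same $L^2$ norm. Hence
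\[
\delta:=C_0\|\bA\|_D=C_0\,m^{-1/2}\|\bA_0\|_D\le C|\log\eps|^{-1/2}~.
\]
For small $\eps$ we have $\delta\le1/2$, and (\ref{local}) gives
\begin{equation}\label{apriori}
|N(\bu,\bA)|\le\delta\|\bu\|_D+\tfrac12\|\bu\|_D^2~,\qquad\forall\,\bu\in D~.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmweak} (ii)]
By (\ref{weak}), $\|\bu\|_D^2\le\bS\cdot\be=N(\bu,\bA)$. Therefore (\ref{apriori}) yields $\|\bu\|_D\le2\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmweak} (i)]
Let $\cD^\eps_0=\cD^\eps\cap\ker\Gamma$. By separability, there is a sequence $(\bw_j)$ in $\cD_0^\eps$ such that each element of $\cD^\eps_0$ is a $\mathcal{C}^1$ limit of terms of this sequence supported in a common compact set. Let $V_n$ be the span of $\bw_1,\dots,\bw_n$. For $\bw\in V_n$ and $\bu=\bA+\bw$,
\[
N(\bu,\bw)=\|\bu\|_D^2-N(\bu,\bA)\ge\tfrac12\|\bu\|_D\,(\|\bu\|_D-2\delta)~,
\]
which is positive when $\|\bw\|_D$ is large. Brouwer's theorem thus provides $\bu_n\in\bA+V_n$ such that $N(\bu_n,\cdot)=0$ on $V_n$. The last display shows that $\|\bu_n\|_D^2=N(\bu_n,\bA)$ and $\|\bu_n\|_D\le2\delta$.

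Along a subsequence, $\bu_n$ converges weakly in $D$, and strongly in $L^4$ of bounded sets, to some $\bu\in D^\eps$ with $\Gamma(\bu)=-\be$. Hence $N(\bu_n,\bw)\to N(\bu,\bw)$ for each $\bw\in\cD$. It follows that $N(\bu,\cdot)$ vanishes at every $\bw_j$, and so on $\cD_0^\eps$. Its restriction to $\cD^\eps$ is therefore of the form $-\bS\cdot\Gamma$. Finally,
\[
\|\bu\|_D^2\le\liminf\|\bu_n\|_D^2=N(\bu,\bA)=\bS\cdot\be~,
\]
so that $\bu$ is a weak solution.
\end{proof}

\subsection{Behavior near the wall and the body}\label{secreg}

We use the classical local estimate for the Stokes system \cite[Sections IV.1, IV.4 and IV.5]{Galdi}. Let $U\subset\R^2$ be a bounded Lipschitz domain, $\sigma$ a smooth, possibly empty, open arc of $\partial U$, and $U'\subset U$ a subdomain with $\overline{U'}\subset U\cup\sigma$. Let $\bu\in H^1(U)^2$ be divergence-free and constant on $\sigma$, and let $\mathbf{g}\in L^{3/2}(U)^2$. If $\int_U\nabla\bu:\nabla\bw=\int_U\mathbf{g}\cdot\bw$ for all divergence-free $\bw\in\mathcal{C}^\infty_c(U)^2$, then
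\begin{equation}\label{Stokes}
\|\bu\|_{W^{2,3/2}(U')}\le C(U,U')\big(\|\mathbf{g}\|_{L^{3/2}(U)}+\|\bu\|_{H^1(U)}\big)~.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmweak} (iii)]
We apply (\ref{Stokes}) in the fluid domain with $\mathbf{g}=-(\bu+\be)\cdot\nabla\bu$. Since $H^1(U)\subset L^6(U)$, its right-hand side is at most $C(U,U')(\|\bu\|_{H^1(U)}+\|\bu\|_{H^1(U)}^2)$. As $W^{2,3/2}$ embeds in the continuous functions, $\bu$ is continuous up to the wall and the body. Next, given $L>0$ and $|s|>h+2$, take
\[
U=(s-2,s+2)\times(0,L+1)~,\qquad U'=(s-1,s+1)\times(0,L)~.
\]
The constants do not depend on $s$, and $\|\bu\|_{H^1(U)}\to0$ as $|s|\to\infty$ because $\bu\in H^1(\R\times(0,L+1))$. Hence $\sup_{U'}|\bu|\to0$.
\end{proof}

\section{Behavior of weak solutions far from the wall}

We now establish the decay rate.

\begin{theorem}\label{thmdecay}
If $\eps$ is small enough, every weak solution of Problem~1 satisfies
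\[
|\bu(x,y)|\le \frac{C\,|\log\eps|^{-1/2}}{(1+y)^{3/2}}~,\qquad\forall\,x\in\R~,\ y\ge4h~.
\]
\end{theorem}

The proof goes through a problem without a body. Given a source $F\in L^2(\Omega_+)^{2\times2}$, we call Problem~2 the equation
\begin{equation}\label{P2}
N(\bu,\bw)=(F,\nabla\bw)~,\qquad\forall\,\bw\in\cD~.
\end{equation}

\begin{definition}\label{defstrong}
A weak solution of Problem~2 is a solution $\bu\in D$ of (\ref{P2}) such that $\|\bu\|_D^2\le(F,\nabla\bu)$. A strong solution of Problem~2 is a divergence-free solution $\bv\in H^1_0(\Omega_+)^2$ of (\ref{P2}) which has a bounded stream function and satisfies
\begin{equation}\label{mult}
\big\|\,|\bv|\,|\bw|\,\big\|_2\le\tfrac12\|\bw\|_D~,\qquad\forall\,\bw\in D~.
\end{equation}
\end{definition}

We show in turn that a weak solution of Problem~1 is a weak solution of Problem~2 for a small source, that such a source admits a strong solution with the required decay, and that the two solutions are equal.

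\subsection{The body as a source term}

\begin{lemma}\label{lemsource}
A weak solution $\bu$ of Problem~1 is a weak solution of Problem~2 for a source $F$ which vanishes outside $Q$ and satisfies
\begin{equation}\label{source}
\|F\|_2\le C(1+\|\bu\|_D)\|\bu\|_D~,\qquad (F,\nabla\bw)=-\bS\cdot\Gamma(\bw)\quad\forall\,\bw\in D^\eps~.
\end{equation}
\end{lemma}

\begin{proof}
Let $\bw\in\cD$, let $\theta$ be its stream function, and set $\bw'=\nabla^\perp(\chi\theta)$. This field belongs to $\cD$, is supported in $Q$, and equals $\bw$ on $S_\eps$. By (\ref{weak}) applied to $\bw-\bw'$, we have $N(\bu,\bw)=N(\bu,\bw')$. Since $\theta$ and $\bw$ vanish on the wall, Poincar\'e's inequality on vertical segments gives $\|\bw'\|_D\le C\|\nabla\bw\|_{L^2(Q)}$. So, by (\ref{local}),
\[
|N(\bu,\bw)|\le C(1+\|\bu\|_D)\|\bu\|_D\,\|\nabla\bw\|_{L^2(Q)}~.
\]
Thus $\nabla\bw|_Q\mapsto N(\bu,\bw)$ is a well-defined bounded linear form on a subspace of $L^2(Q)^{2\times2}$. The Riesz theorem represents it by some $F$, which we extend by zero. This gives (\ref{P2}) and the bound in (\ref{source}). The identity in (\ref{source}) holds on $\cD^\eps$ by (\ref{weak}), and on $D^\eps$ by continuity. For $\bw=\bu$ it gives $(F,\nabla\bu)=\bS\cdot\be\ge\|\bu\|_D^2$.
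\end{proof}

\subsection{The Oseen system in the half plane}\label{seclinear}

For a matrix field $G$ and $0\le\gamma\le1/2$ we set
\[
[G](z)=|G(z)|_1+|G(z)|_2~,\qquad \kappa_\gamma(t)=\frac{1}{|t|^{\gamma}(1+|t|)}~.
\]
The next proposition contains all the information which we need on the linear problem.

\begin{proposition}\label{proplinear}
There is a linear map $T$ which assigns to each $G\in L^2(\Omega_+)^{2\times2}$ with $[G]\in L^1(0,\infty)$ a divergence-free field $\bv=TG\in H^1_0(\Omega_+)^2$ such that
\begin{equation}\label{Oseen}
(\nabla\bv,\nabla\bw)+(\partial_x\bv,\bw)=(G,\nabla\bw)~,\qquad\forall\,\bw\in\cD~,
\end{equation}
and such that, for $q\in\{2,4,\infty\}$, $\gamma=\frac12-\frac1q$, and almost every $y>0$,
\begin{equation}\label{linest}
|\bv(y)|_q\le C\int_0^\infty\kappa_\gamma(y-z)\,[G](z)\,dz~.
\end{equation}
\end{proposition}

\begin{proof}
We write $\hat f(k,y)=\int e^{-ikx}f(x,y)\,dx$, and primes denote derivatives in $y$. For $k\ne0$ let
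\[
a=|k|~,\qquad b=\sqrt{k^2+ik}~,\qquad\beta=\operatorname{Re}b>0~.
\]
Since $2\beta^2=|b^2|+\operatorname{Re}b^2=a\sqrt{1+a^2}+a^2$, we have
\begin{equation}\label{beta}
|a+b|\ge|b|\ge\beta\ge\max\big(a,\sqrt{a/2}\,\big)~.
\end{equation}
We look for $\hat\bv=(\psi',-ik\psi)$ with $\psi(k,\cdot)\in H^2_0(0,\infty)$. If we write $\bw=\nabla^\perp\theta$ and use Plancherel's theorem, (\ref{Oseen}) becomes the weak form of
\begin{equation}\label{ODE}
(\partial_y^2-a^2)(\partial_y^2-b^2)\psi=\hat G_{12}''+ik(\hat G_{11}-\hat G_{22})'+k^2\hat G_{21}~.
\end{equation}
In Steps 1 and 2 we fix $k\neq0$ such that $\hat G(k,\cdot)\in L^2(0,\infty)$, which is the case for almost every $k$.

\medskip\noindent\textit{Step 1: the solution formula.} For $t\ge0$ let
\[
\varphi(t)=\frac{e^{-at}-e^{-bt}}{b-a}=\int_0^te^{-a(t-s)-bs}\,ds~.
\]
This function solves the homogeneous equation (\ref{ODE}), and $\varphi(0)=0$, $\varphi'(0)=1$. The fundamental solution on $\R$, with Fourier transform $(\xi^2+a^2)^{-1}(\xi^2+b^2)^{-1}$, is
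\[
E(t)=\frac1{b^2-a^2}\Big(\frac{e^{-a|t|}}{2a}-\frac{e^{-b|t|}}{2b}\Big)~.
\]
It is even and of class $\mathcal{C}^2$, and $E'''$ is bounded and integrable. Extend $G_{12},G_{21}$ to odd functions of $y$ and $G_{11},G_{22}$ to even ones. Then
\[
\psi_0=E''*\hat G_{12}+ik\,E'*(\hat G_{11}-\hat G_{22})+k^2E*\hat G_{21}
\]
solves (\ref{ODE}), belongs to $H^2(\R)$, and is odd, so that $\psi_0(0)=0$. Consequently
\begin{equation}\label{formula}
\psi=\psi_0-\psi_0'(0)\,\varphi
\end{equation}
is a solution of (\ref{ODE}) in $H^2_0(0,\infty)$. Testing (\ref{ODE}) with $\overline\psi$, taking real parts and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{energyk}
\int_0^\infty\big(|\psi''|^2+2a^2|\psi'|^2+a^4|\psi|^2\big)\,dy\le\int_0^\infty|\hat G|^2\,dy~.
\end{equation}

\noindent\textit{Step 2: a bound on the kernel.} For $t\ge0$ let
\[
M(t)=M(k,t)=e^{-\beta t}+\frac a\beta\,e^{-at/2}~.
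\]
As $\beta\ge a$, we have $a(t-s)+\beta s\ge(at+\beta s)/2$ for $0\le s\le t$. The integral formula for $\varphi$ thus gives $|\varphi(t)|\le(2/\beta)e^{-at/2}$. Since $\varphi'=e^{-bt}-a\varphi$, it follows that
\begin{equation}\label{phi}
|\varphi'|+a|\varphi|\le4M~.
\end{equation}
For $t>0$, direct computation gives
\[
E=\frac{e^{-at}+a\varphi}{2ab(a+b)}~,\quad E'=\frac{-\varphi}{2(a+b)}~,\quad E''=\frac{-\varphi'}{2(a+b)}~,\quad E'''=\frac{be^{-bt}+a\varphi'}{2(a+b)}~.
\]
By (\ref{beta}) and (\ref{phi}), $a^{3-j}|E^{(j)}(t)|\le CM(|t|)$ for $j=0,1,2,3$. Since $M$ is decreasing, the reflected part of $G$ contributes no more to the resulting bound than $G$ itself, and
\[
|\psi_0'(y)|+a|\psi_0(y)|\le C\int_0^\infty M(|y-z|)\,|\hat G(k,z)|\,dz~,\qquad y\ge0~.
\]
By this inequality at $y=0$ and by (\ref{phi}), the second term of (\ref{formula}) contributes at most $C\int_0^\infty M(y)M(z)|\hat G(k,z)|\,dz$ to $|\hat\bv(k,y)|$. But $M\le2$, so that $M(y)M(z)\le2M(\max(y,z))\le2M(|y-z|)$. We conclude that
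\begin{equation}\label{kernel}
|\hat\bv(k,y)|\le C\int_0^\infty M(k,|y-z|)\,|\hat G(k,z)|\,dz~,
\end{equation}
with $C$ independent of $k$.

\medskip\noindent\textit{Step 3: integration in $k$.} By (\ref{beta}) we have the two bounds
\[
M(k,t)\le2e^{-|k|t/2}~,\qquad M(k,t)\le e^{-t\sqrt{|k|/2}}+\sqrt{2|k|}\,e^{-|k|t/2}~.
\]
Let $r$ be the exponent conjugate to $q$, so that $1/r=1/2+\gamma$. Rescaling $k$, we deduce from the first and the second bound, respectively, that
\[
|M(t)|_{1/\gamma}\le Ct^{-\gamma}~,\qquad |M(t)|_r\le C\big(t^{-1-2\gamma}+t^{-1-\gamma}\big)~,
\]
the norms being taken in $k$, with $1/\gamma=\infty$ if $\gamma=0$. For $t\le1$ we combine the first of these with $|\hat G(z)|_2\le C|G(z)|_2$, and for $t\ge1$ the second with $|\hat G(z)|_\infty\le|G(z)|_1$. In both cases H\"older's inequality gives
\[
|M(t)\hat G(z)|_r\le C\kappa_\gamma(t)\,[G](z)~.
\]
By (\ref{kernel}) and Minkowski's inequality, $|\hat\bv(y)|_r$ is bounded by the right-hand side of (\ref{linest}). For $q=2$ this shows that $\hat\bv\in L^2$, because $\kappa_0\in L^2(\R)$ and $[G]\in L^1$. We define $TG=\bv$ as the inverse Fourier transform of $\hat\bv$. It is real, since changing $k$ into $-k$ conjugates all the formulas, and (\ref{linest}) follows from the Hausdorff--Young inequality. Finally, the integrand on the left of (\ref{energyk}) is $|\widehat{\nabla\bv}|^2$. Hence $\bv$ belongs to $H^1_0(\Omega_+)^2$. By construction it is divergence-free and satisfies (\ref{Oseen}).
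\end{proof}

\subsection{Existence of strong solutions}

\begin{proposition}\label{propstrong}
There is $\eta>0$, depending only on $h$, with the following property. If $F$ vanishes outside $Q$ and $\|F\|_2\le\eta$, then Problem~2 has a strong solution $\bv$ such that
\begin{equation}\label{strongdecay}
|\bv(y)|_\infty\le C\|F\|_2\,(1+y)^{-3/2}\qquad\text{for almost every }y\ge4h~.
\end{equation}
\end{proposition}

\begin{proof}
We solve $\bv=TF+T(\bv\otimes\bv)$ in the Banach space $X$ defined by the norm
\[
\|\bv\|_X=\operatorname*{ess\,sup}_{y>0}\,(1+y)\big(|\bv(y)|_2+|\bv(y)|_4\big)~.
\]
Below, $q$ and $\gamma$ are as in Proposition~\ref{proplinear}.

The function $[F]$ vanishes for $z>2h$, and its norms in $L^1$ and $L^2$ are at most $C\|F\|_2$. Therefore (\ref{linest}) gives
\begin{equation}\label{TF}
|TF(y)|_q\le C\|F\|_2\,(1+y)^{-1-\gamma}~,\qquad y\ge4h~.
\end{equation}
For $q=2$ and $q=4$ this holds for $y\le4h$ as well, by the Cauchy--Schwarz inequality, because $\kappa_0$ and $\kappa_{1/4}$ belong to $L^2(\R)$.

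Next, for $\bv,\bv'\in X$ we have $[\bv\otimes\bv'](z)\le\|\bv\|_X\|\bv'\|_X(1+z)^{-2}$. In particular $T$ applies to $\bv\otimes\bv'$. Moreover,
\[
\int_0^\infty\kappa_\gamma(y-z)\,\frac{dz}{(1+z)^2}\le \frac{C}{(1+y)^{1+\gamma}}~.
\]
Indeed, where $|y-z|\ge(1+y)/2$ we have $\kappa_\gamma(y-z)\le C(1+y)^{-1-\gamma}$, and $(1+z)^{-2}$ is integrable. On the remaining interval $1+z\ge(1+y)/2$, and the integral of $|y-z|^{-\gamma}$ is at most $C(1+y)^{1-\gamma}$. Hence
\begin{equation}\label{Tvv}
|T(\bv\otimes\bv')(y)|_q\le C\|\bv\|_X\|\bv'\|_X\,(1+y)^{-1-\gamma}~,\qquad y>0~.
\end{equation}

The cases $q=2,4$ of (\ref{TF}) and (\ref{Tvv}) yield a constant $C_1$ such that
\[
\|TF\|_X\le C_1\|F\|_2~,\qquad\|T(\bv\otimes\bv')\|_X\le C_1\|\bv\|_X\|\bv'\|_X~.
\]
If $8C_1^2\eta\le1$, the map $\bv\mapsto T(F+\bv\otimes\bv)$ is a contraction of the ball $\|\bv\|_X\le2C_1\|F\|_2$ into itself. Let $\bv$ be its fixed point. By Proposition~\ref{proplinear} it is a divergence-free element of $H^1_0(\Omega_+)^2$, and it solves (\ref{P2}) because $(\bv\cdot\nabla\bv,\bw)=-(\bv\otimes\bv,\nabla\bw)$ for $\bw\in\cD$. The case $q=\infty$ of (\ref{TF}) and (\ref{Tvv}) gives (\ref{strongdecay}).

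It remains to check the last two conditions of Definition~\ref{defstrong}. Since $\kappa_{1/2}\in L^1(\R)$, (\ref{linest}) shows that $\int_0^\infty|\bv(y)|_\infty\,dy<\infty$, so that the stream function is bounded. Finally, for $\bw\in D$, (\ref{Hardy}) and (\ref{strongdecay}) give
\[
\big\|\,|\bv|\,|\bw|\,\big\|_2\le\|\bv\|_4\|\bw\|_{L^4(\Pi)}+\|y\bv\|_{L^\infty(\Omega_+\setminus\Pi)}\|\bw/y\|_2\le C\|F\|_2\|\bw\|_D~.
\]
This implies (\ref{mult}) if $\eta$ is small enough.
\end{proof}

\subsection{Weak-strong uniqueness for Problem 2}

We allow two different sources, so that the result applies also in Section~\ref{secunique}.

\begin{proposition}\label{propcompare}
Let $\bu$ be a weak solution of Problem~2 with source $F$, and let $\bv$ be a strong solution with source $\tilde F$. Then $\bv\in D$, and
\[
\|\bu-\bv\|_D^2\le2\big(F-\tilde F,\nabla(\bu-\bv)\big)~.
\]
\end{proposition}

\begin{proof}
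We first show that $\bv$ may be used as a test function. Let $\theta$ be its stream function, let $\zeta\in\mathcal{C}^\infty_c(\R^2)$ equal $1$ for $|\bx|\le1$ and $0$ for $|\bx|\ge2$, and set $\zeta_n=\zeta(\cdot/n)$ and
\[
\bv_n=\nabla^\perp(\zeta_n\theta)=\zeta_n\bv+\br_n~,\qquad\br_n=\theta\,\nabla^\perp\zeta_n~.
\]
Extended by zero below the wall, $\zeta_n\theta$ belongs to $H^2(\R^2)$ and has compact support. Translating it upwards and mollifying, we see that $\bv_n$ is an $H^1$ limit of fields of $\cD$ with uniformly bounded supports. Hence $\bv_n\in D$ and $N(\bu,\bv_n)=(F,\nabla\bv_n)$.

We let $n\to\infty$, with constants which may now depend on $\bu$ and $\bv$. The field $\br_n$ is supported in $n\le|\bx|\le2n$. As $\theta$ is bounded, $|\br_n|\le C/n$ and $|\nabla\br_n|\le C/n^2+C|\bv|/n$. Since $\bv\in H^1$, it follows that $\nabla\bv_n\to\nabla\bv$ in $L^2$, and so $\bv\in D$. By (\ref{mult}) we have $|\bu+\be|\,|\bv|\in L^2$, so that dominated convergence applies to $((\bu+\be)\cdot\nabla\bu,\zeta_n\bv)$. Finally, $y\le2n$ on the support of $\br_n$, whence
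\[
\big|\big((\bu+\be)\cdot\nabla\bu,\br_n\big)\big|\le C\big(\|\bu/y\|_2+1\big)\,\|\nabla\bu\|_{L^2(\Omega_+\cap\{|\bx|\ge n\})}\longrightarrow0~.
\]
We have proved that
\begin{equation}\label{testv}
N(\bu,\bv)=(F,\nabla\bv)~.
\end{equation}

Next, for $\bw\in\cD$, integration by parts gives
\begin{align}
\big((\bw+\be)\cdot\nabla\bv,\bv\big)&=0~,\label{skew}\\
(\nabla\bv,\nabla\bw)&=(\tilde F,\nabla\bw)+\big((\bv+\be)\cdot\nabla\bw,\bv\big)~,\label{testw}
\end{align}
where we used $|\bv|^2\in W^{1,1}(\Omega_+)$ in the first line and the equation for $\bv$ in the second. Both identities extend by continuity to $\bw\in D$, thanks to (\ref{mult}) and to $\bv\in L^2\cap L^4$.

Let $\bd=\bu-\bv$. We subtract (\ref{testv}) from the inequality $\|\bu\|_D^2\le(F,\nabla\bu)$ and use (\ref{skew}) with $\bw=\bu$. This gives
\[
(\nabla\bu,\nabla\bd)\le(F,\nabla\bd)+\big((\bu+\be)\cdot\nabla\bd,\bv\big)~.
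\]
Subtracting (\ref{testw}) with $\bw=\bd$, we obtain
\[
\|\bd\|_D^2\le(F-\tilde F,\nabla\bd)+(\bd\cdot\nabla\bd,\bv)~.
\]
By (\ref{mult}), the last term is at most $\frac12\|\bd\|_D^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmdecay}]
Let $\bu$ be a weak solution of Problem~1 and $F$ the source given by Lemma~\ref{lemsource}. By Theorem~\ref{thmweak}~(ii), $\|F\|_2\le C|\log\eps|^{-1/2}$. This is less than $\eta$ once $\eps$ is below a threshold which depends only on $h$ and $S$. Proposition~\ref{propstrong} then provides a strong solution $\bv$ with source $F$, and Proposition~\ref{propcompare} with $\tilde F=F$ shows that $\bu=\bv$. The bound follows from (\ref{strongdecay}) and the continuity of $\bu$.
\end{proof}

\section{Uniqueness of solutions for Problem 1}\label{secunique}

\begin{theorem}\label{thmunique}
If $\eps$ is small enough, Problem~1 has at most one weak solution.
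\end{theorem}

\begin{proof}
Let $\bu$ and $\tilde\bu$ be weak solutions, and let $F$ and $\tilde F$ be the corresponding sources from Lemma~\ref{lemsource}. The proof of Theorem~\ref{thmdecay} shows that $\tilde\bu$ is a strong solution of Problem~2 with source $\tilde F$. The difference $\bd=\bu-\tilde\bu$ belongs to $D^\eps$ and $\Gamma(\bd)=0$. Hence $(F,\nabla\bd)=(\tilde F,\nabla\bd)=0$ by (\ref{source}), and Proposition~\ref{propcompare} gives $\bd=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence and uniqueness are Theorem~\ref{thmweak}~(i) and Theorem~\ref{thmunique}. The bound (\ref{decay}) holds for $y\ge4h$ by Theorem~\ref{thmdecay}. It holds for $y\le4h$ because $\bu$ is bounded on $\Pi$, by Theorem~\ref{thmweak}~(iii). The latter statement and (\ref{decay}) together show that $\bu(\bx)\to0$ as $|\bx|\to\infty$.
\end{proof}

\end{document}
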